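\documentclass[a4paper,11pt,twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}

\numberwithin{equation}{section}

\title{On conformal-biharmonic hypersurfaces in ambient coordinates}
\author{Claude}
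\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conformal-biharmonic maps are the critical points of a modified bienergy which is conformally invariant in dimension four. Branding, Nistor and Oniciuc determined which hyperspheres, generalized Clifford tori and equidistant hypersurfaces are conformal-biharmonic, and they computed the index and nullity of the hyperspheres.

We give short, self-contained proofs of these theorems by working with the ambient coordinates of the map. The classification of the tori, which relied on computer algebra, follows from one elementary inequality. The index and nullity of the small hyperspheres are obtained in all dimensions at once from Bessel's inequality, without computing the Jacobi operator.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi\colon (M^m,g)\to N$ between Riemannian manifolds is \emph{harmonic} if it is a critical point of the energy $\frac12\int_M|d\phi|^2\,v_g$, that is, if its tension field $\tau(\phi)$ vanishes. Critical points of the bienergy $\frac12\int_M|\tau(\phi)|^2\,v_g$ are called \emph{biharmonic} (see \cite{Jiang}). The energy is conformally invariant on surfaces, but the bienergy does not have the corresponding property in dimension four. B\'erard \cite{Berard} showed that this property holds for the \emph{conformal-bienergy}
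\begin{equation}\label{eq:energy}
E_2^c(\phi)=\frac12\int_M\left(|\tau(\phi)|^2+\langle d\phi\circ B,d\phi\rangle\right)v_g,
\qquad B=\frac23\Scal\cdot\Id-2\Ric .
\end{equation}
In any dimension, we call $\phi$ \emph{c-biharmonic} if it is critical for $E_2^c$ under compactly supported variations. A submanifold is c-biharmonic if its inclusion is c-biharmonic for the induced metric.

Examples in spheres were considered by B\'erard in \cite{Berard2}. A systematic geometric study was carried out by Branding, Nistor and Oniciuc in \cite{BNO}. It was continued in \cite{BMNOR}, for isoparametric hypersurfaces of higher degree, and in \cite{BNO2}, for the stability of identity maps. The introduction of \cite{BNO} singles out five theorems, and the purpose of this article is to prove all five by simpler means. The statements are due to \cite{BNO}, and none of the results of that paper is used in our proofs.

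To state them, we set
$$
b_p=2p^2-5p+6,\qquad u(p,q)=11p+6q-6-2\left(p^2-pq+q^2\right).
$$
The first two theorems concern hypersurfaces of the unit sphere.

\begin{customthm}{\ref{thm:sphere}}
Let $0<r\leq1$. Then $\s^m(r)\subset\s^{m+1}$ is c-biharmonic exactly when $r=1$ or $(m,r^2)$ is one of $(1,\frac12)$, $(2,\frac13)$, $(3,\frac12)$, $(4,\frac34)$.
\end{customthm}

\begin{customthm}{\ref{thm:torus}}
Let $p,q\geq1$ and $r_1^2+r_2^2=1$. Then $\s^p(r_1)\times\s^q(r_2)\subset\s^{p+q+1}$ is c-biharmonic exactly when $T=r_1^2/r_2^2$ is a root of
\begin{equation}\label{eq:cubic}
F(T)=p\,b_p-p\,u(p,q)\,T+q\,u(q,p)\,T^2-q\,b_q\,T^3 .
\end{equation}
\begin{itemize}
\item[i)] For $p=q=2$, this means that $r_1^2=\frac12$ or $r_1^2=\frac12\left(1\pm\frac1{\sqrt3}\right)$.
\item[ii)] For all other $(p,q)$, the cubic $F$ has exactly one positive root $T_*$, and the condition reads $r_1^2=T_*/(1+T_*)$, $r_2^2=1/(1+T_*)$.
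\end{itemize}
\end{customthm}

The two signs in i) give congruent tori. The cubic is the one in \cite{BNO}, because
$$
-u(p,q)=(p-q)^2+\left(p-\tfrac{11}2\right)^2+(q-3)^2-\tfrac{133}4 .
$$
In the hyperboloid model of the hyperbolic space one has

\begin{customthm}{\ref{thm:hyperbolic}}
Let $r\geq0$. Then $\{x\in\Hy^{m+1}\ |\ x^1=r\}$ is c-biharmonic exactly when $r=0$, or $m\geq5$ and $r^2=(2m^2-11m+6)/(6m)$.
\end{customthm}

For a c-biharmonic map with compact domain, let $Q$ be the Hessian of $E_2^c$. The \emph{index} is the largest dimension of a space on which $Q$ is negative definite, and the \emph{nullity} is the dimension of the kernel of the bilinear form $Q$. These numbers count the negative and the zero eigenvalues of the Jacobi operator, which represents $Q$ in $L^2$.

\begin{customthm}{\ref{thm:equator}}
The equator $\s^m\subset\s^{m+1}$ has index $0$ for $m\leq4$ and index $m+2$ for $m\geq5$. Its nullity is $(m+1)(m+4)/2$ for $m\in\{2,4\}$ and $(m+1)(m+2)/2$ otherwise.
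\end{customthm}

\begin{customthm}{\ref{thm:small}}
Each c-biharmonic hypersphere $\s^m(r)\subset\s^{m+1}$ with $r<1$ has index $1$. Its nullity is $(m+1)(m+2)/2$ for $m\leq3$ and $20$ for $m=4$.
\end{customthm}

Let us compare the proofs. The common starting point here is Proposition \ref{prop:variation}, which expresses both variations of $E_2^c$ through one operator acting on functions. It replaces the bitension field of a hypersurface and the thirteen-term Jacobi operator of the bienergy used in \cite{BNO}. Beyond this, the main simplifications concern two of the theorems.

In \cite{BNO}, the uniqueness in Theorem \ref{thm:torus} is reduced to $p,q\leq8$ and then checked with a computer algebra system. We apply Newton's inequality to the roots of $F$, which leaves a single pair $(p,q)$ to be excluded by hand.

Theorem \ref{thm:small} is proved in \cite{BNO} by computing the Jacobi operator on normal, gradient and divergence-free fields. The spectrum of the Hodge Laplacian and an infinite family of $2\times2$ blocks then settle $m=2$ and $m=4$ separately, while $m=1,3$ rest on the biharmonic case, due to Loubeau and Oniciuc \cite{LO} (see also \cite{Ou} for normal variations). We show instead that
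$$
Q(V)=\int_{\s^m}\left(\langle\Delta(\Delta-m)V,V\rangle-4\langle d\phi,dV\rangle^2\right)v_g,
$$
with $\Delta$ acting on each coordinate of $V$, and one estimate of this form covers all four dimensions.

The tools themselves are known. Writing the bienergy of a sphere-valued map in ambient coordinates is customary in analysis (see, for example, \cite{LL}). Applying the Laplacian to the position vector goes back to Takahashi \cite{Takahashi}, and it was used for biharmonic submanifolds in \cite{BMO}. The fields $Y_\alpha$ of Section \ref{sec:stability} are classical vector spherical harmonics. Luckhaus and Zemas \cite{LZ} used such expansions for second-order quadratic forms which contain the same divergence term. For the equator we follow \cite{BNO} in reducing to the Jacobi operator of the energy, whose spectrum is classical (see \cite{Smith}); we only shorten the computation.

Our Laplacian is $\Delta=-\Div\nabla$. Like all scalar operators below, it acts componentwise on vector-valued maps. We write $\langle dU,dV\rangle=\tr\langle dU(\cdot),dV(\cdot)\rangle$, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. All maps are smooth and all manifolds are without boundary.

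\section{Preliminaries on the conformal-bienergy}

Let $N$ be the unit sphere in Euclidean space ($c=1$) or the hyperboloid model in Minkowski space ($c=-1$). A map $\phi\colon M\to N$ is then a vector-valued map with $\langle\phi,\phi\rangle=c$, and its variation fields are the vector-valued maps $V$ with $\langle V,\phi\rangle=0$. We associate with $\phi$ the scalar operator
$$
L=\Delta^2-\Div\left(\left(B-2c|d\phi|^2\Id\right)\nabla\,\cdot\,\right).
$$

\begin{Prop}\label{prop:variation}
The map $\phi$ is c-biharmonic if and only if $L\phi=\Lambda\phi$ for some function $\Lambda$. In this case, if $M$ is compact and $c=1$, then
\begin{equation}\label{eq:hessian}
Q(V)=(LV-\Lambda V,V)-4\|\langle d\phi,dV\rangle\|^2 .
\end{equation}
\end{Prop}

\begin{proof}
The tension field is the part of $-\Delta\phi$ tangent to $N$, and $\Delta\langle\phi,\phi\rangle=0$ gives $\langle\Delta\phi,\phi\rangle=|d\phi|^2$. Hence $|\tau(\phi)|^2=\langle\Delta\phi,\Delta\phi\rangle-c|d\phi|^4$. For a compactly supported variation $\phi_t$ of $\phi$, it follows from \eqref{eq:energy} that
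\begin{equation}\label{eq:first}
\frac{d}{dt}E_2^c(\phi_t)=\int_M\left(\langle\Delta\phi_t,\Delta\dot\phi_t\rangle+\langle d\phi_t\circ B,d\dot\phi_t\rangle-2c|d\phi_t|^2\langle d\phi_t,d\dot\phi_t\rangle\right)v_g .
\end{equation}
At $t=0$ this equals $\int_M\langle L\phi,V\rangle\,v_g$, where $V=\dot\phi_0$ is an arbitrary compactly supported field orthogonal to $\phi$. This proves the first claim.

Now differentiate \eqref{eq:first} at $t=0$, with $c=1$. The terms quadratic in $V$ give $(LV,V)-4\|\langle d\phi,dV\rangle\|^2$. The remaining ones give $(L\phi,\ddot\phi_0)=(\Lambda\phi,\ddot\phi_0)$, and $\langle\phi,\ddot\phi_0\rangle=-|V|^2$.
\end{proof}

If $M^m$ has constant sectional curvature $K$, then $B=\kappa K\Id$, where
\begin{equation}\label{eq:kappa}
\kappa=\frac23(m-1)(m-3)\geq-\frac23,\qquad m+\kappa=\frac{b_m}3 .
\end{equation}
We also record that
\begin{equation}\label{eq:sign}
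b_m-6m=2m^2-11m+6\quad\text{is negative for $1\leq m\leq4$ and positive for $m\geq5$.}
\end{equation}

\section{c-biharmonic hypersurfaces in spheres and hyperbolic spaces}

The hypersurfaces in Theorems \ref{thm:sphere} and \ref{thm:hyperbolic} are the level sets of a spacelike coordinate, so they can be treated together. Write the inclusion as $\phi=(y,h)$, where the coordinate $h$ is constant. Then $M$ has constant curvature $K=1/\langle y,y\rangle$, and $\Delta y=mKy$. Since $|d\phi|^2=m$, we have $L=\Delta^2+(\kappa K-2cm)\Delta$, and so
$$
L\phi=mK\left(\tfrac13b_mK-2cm\right)(y,0).
$$
If $h=0$, this is a multiple of $\phi$. If $h\neq0$, it is a multiple of $\phi$ only when it vanishes. Therefore
\begin{equation}\label{eq:level}
\phi\ \text{is c-biharmonic}\quad\Longleftrightarrow\quad h=0\quad\text{or}\quad c\langle y,y\rangle=\frac{b_m}{6m}.
\end{equation}

\subsection{Hypersurfaces in Euclidean spheres}

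\begin{Theorem}\label{thm:sphere}
Let $0<r\leq1$. Then $\s^m(r)\subset\s^{m+1}$ is c-biharmonic exactly when $r=1$ or $(m,r^2)$ is one of $(1,\frac12)$, $(2,\frac13)$, $(3,\frac12)$, $(4,\frac34)$.
\end{Theorem}

\begin{proof}
Here $h^2=1-r^2$, so for $r<1$ condition \eqref{eq:level} reads $r^2=b_m/(6m)$. By \eqref{eq:sign} this requires $m\leq4$, and it gives the four values listed.
\end{proof}

We turn to the generalized Clifford tori.

\begin{Theorem}\label{thm:torus}
Let $p,q\geq1$ and $r_1^2+r_2^2=1$. Then $\s^p(r_1)\times\s^q(r_2)\subset\s^{p+q+1}$ is c-biharmonic exactly when $T=r_1^2/r_2^2$ is a root of the cubic $F$ in \eqref{eq:cubic}.
\begin{itemize}
\item[i)] For $p=q=2$, this means that $r_1^2=\frac12$ or $r_1^2=\frac12\left(1\pm\frac1{\sqrt3}\right)$.
\item[ii)] For all other $(p,q)$, the cubic $F$ has exactly one positive root $T_*$, and the condition reads $r_1^2=T_*/(1+T_*)$, $r_2^2=1/(1+T_*)$.
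\end{itemize}
\end{Theorem}

\begin{proof}
Put $m=p+q$, $s=r_1^{-2}=(1+T)/T$ and $t=r_2^{-2}=1+T$, and write the inclusion as $\phi=(\phi_1,\phi_2)$. We have $\Delta\phi_1=ps\,\phi_1$ and $\Scal=p(p-1)s+q(q-1)t$. On the first factor, $B$ is multiplication by $\frac23\Scal-2(p-1)s$. Together with the analogous facts for the second factor, this gives $L\phi_i=\Lambda_i\phi_i$, where
$$
3\Lambda_1=ps\left(b_ps+2q(q-1)t-6m\right),\qquad
3\Lambda_2=qt\left(b_qt+2p(p-1)s-6m\right).
$$
By Proposition \ref{prop:variation}, the torus is c-biharmonic if and only if $\Lambda_1=\Lambda_2$. The first assertion now follows from
\begin{align*}
\frac{3T^2}{1+T}(\Lambda_1-\Lambda_2)
&=p\left[\left(b_p+2q(q-1)T\right)(1+T)-6mT\right]\\
&\quad-qT\left[\left(b_qT+2p(p-1)\right)(1+T)-6mT\right]=F(T).
\end{align*}
For $p=q=2$ we find $F=8(1-T)(T^2-4T+1)$. Its roots are $1$ and $2\pm\sqrt3$, which proves i).

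For ii), note that $b_p\geq2p$, because $b_p-2p=(p-2)(2p-3)$ and $p$ is an integer. Thus $F(0)>0$ and $F(T)\to-\infty$ as $T\to\infty$, so a positive root exists. Exchanging $p$ and $q$ replaces $F(T)$ by $-T^3F(1/T)$, so we may assume $p\leq q$. We abbreviate $u=u(p,q)$ and $v=u(q,p)=u+5(q-p)\geq u$.

Suppose that $F$ has two distinct positive roots. The product of all three roots is $pb_p/(qb_q)>0$, so the third is positive too. Their reciprocals $z_1,z_2,z_3$ satisfy
$$
z_1+z_2+z_3=\frac{u}{b_p},\qquad z_1z_2+z_2z_3+z_3z_1=\frac{qv}{pb_p}.
$$
In particular $u>0$. As the $z_i$ are not all equal, the square of the first sum exceeds three times the second, that is,
\begin{equation}\label{eq:newton}
pu^2>3qb_pv .
\end{equation}
Using $v\geq u>0$ and $b_p\geq2p$, we get $u>3b_pq/p\geq3b_p+6(q-p)$. Hence
$$
0>3b_p+6(q-p)-u=2q(q-p)+8(p-1)(p-3).
$$
This forces $p=2$ and then $q\in\{2,3\}$. For $q=3$ we have $b_2=4$, $u=20$ and $v=25$, and \eqref{eq:newton} would say $800>900$. Therefore $p=q=2$.
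\end{proof}

\subsection{Hypersurfaces in hyperbolic spaces}

\begin{Theorem}\label{thm:hyperbolic}
Let $r\geq0$. Then $\{x\in\Hy^{m+1}\ |\ x^1=r\}$ is c-biharmonic exactly when $r=0$, or $m\geq5$ and $r^2=(2m^2-11m+6)/(6m)$.
\end{Theorem}

\begin{proof}
Now $h=r$ and $c\langle y,y\rangle=1+r^2$, so the claim follows from \eqref{eq:level} and \eqref{eq:sign}.
\end{proof}

\section{The index and nullity of c-biharmonic hyperspheres}\label{sec:stability}

Rescaling the domain metric by a constant multiplies $E_2^c$ by a positive constant, so it changes neither the index nor the nullity. We may therefore replace the inclusion of $\s^m(r)$ by the following map from the unit sphere:
$$
\phi\colon\s^m\to\s^{m+1},\qquad \phi(x)=(rx,h),\qquad h=\sqrt{1-r^2}.
$$
For this map $|d\phi|^2=mr^2$ and
\begin{equation}\label{eq:L}
L=\Delta^2+\left(\kappa-2mr^2\right)\Delta .
\end{equation}

Let $\cH_j$ be the space of spherical harmonics of degree $j$, that is, the eigenspace of $\Delta$ for $\lambda_j=j(j+m-1)$. The space $\cH_0$ consists of the constants and $\cH_1$ of the linear functions. For $j\geq1$ and $\alpha\in\cH_j$ we put
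$$
\ell=j+m-1,\qquad Y_\alpha=\nabla\alpha-\ell\alpha x\colon\s^m\to\R^{m+1}.
$$

\begin{Lemma}\label{lem:Y}
Let $j\geq1$ and $\alpha,\beta\in\cH_j$.
\begin{itemize}
\item[i)] The components of $Y_\alpha$ belong to $\cH_{j+1}$, and $(Y_\alpha,Y_\beta)=\ell(\ell+j)(\alpha,\beta)$.
\item[ii)] For $W\colon\s^m\to\R^{m+1}$, set $f=\langle W,x\rangle$ and $\sigma=\langle dx,dW\rangle$. Then
$$
(\sigma,1)=m(f,1),\qquad -(\sigma,\alpha)=(W,Y_\alpha)+(j-1)(f,\alpha).
$$
\end{itemize}
\end{Lemma}

\begin{proof}
In polar coordinates $(\rho,x)$ on $\R^{m+1}\setminus\{0\}$, a function $\rho^s\gamma(x)$ is harmonic if and only if $\Delta\gamma=s(s+m-1)\gamma$. Since $\lambda_j=j\ell$, the function $\rho^{-\ell}\alpha$ is harmonic. So are the components of its Euclidean gradient $\rho^{-\ell-1}Y_\alpha$, whence $\Delta Y_\alpha=(\ell+1)(j+1)Y_\alpha=\lambda_{j+1}Y_\alpha$. Moreover, $(Y_\alpha,Y_\beta)=(\lambda_j+\ell^2)(\alpha,\beta)$.

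For ii), write $W=X+fx$ with $X$ tangent to $\s^m$. Then $\sigma=\Div X+mf$, which gives the first identity. It also gives $-(\sigma,\alpha)=(W,\nabla\alpha)-m(f,\alpha)=(W,Y_\alpha)+(\ell-m)(f,\alpha)$.
\end{proof}

\subsection{The equator}

\begin{Theorem}\label{thm:equator}
The equator $\s^m\subset\s^{m+1}$ has index $0$ for $m\leq4$ and index $m+2$ for $m\geq5$. Its nullity is $(m+1)(m+4)/2$ for $m\in\{2,4\}$ and $(m+1)(m+2)/2$ otherwise.
\end{Theorem}

\begin{proof}
Here $r=1$ and $\Delta\phi=m\phi$, so \eqref{eq:L} gives $\Lambda=m(\kappa-m)$ and $L-\Lambda=(\Delta-m)^2+\kappa(\Delta-m)$. Let $JV$ be the part of $(\Delta-m)V$ orthogonal to $\phi$. The operator $J$ is self-adjoint and elliptic on variation fields. From $\Delta\langle V,\phi\rangle=0$ we get
$$
(\Delta-m)V=JV+2\langle d\phi,dV\rangle\phi ,
$$
and \eqref{eq:hessian} becomes $Q(V)=\|JV\|^2+\kappa(JV,V)$. Thus each eigenvalue $\nu$ of $J$ yields the eigenvalue $\nu(\nu+\kappa)$ of $Q$. There are three kinds of eigenfields.
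\begin{itemize}
\item[i)] \emph{Normal fields} $V=(0,\alpha)$ with $\alpha\in\cH_j$. Here $\nu=\lambda_j-m$.
\item[ii)] \emph{Gradients} $V=\nabla\alpha$ with $\alpha\in\cH_j$, $j\geq1$. Since $\Delta(\alpha x)=(\lambda_j+m)\alpha x-2\nabla\alpha$, the tangent part of the equation $\Delta Y_\alpha=\lambda_{j+1}Y_\alpha$ gives $\nu=\lambda_{j+1}-2\ell-m=\lambda_j-2m+2$.
\item[iii)] \emph{Divergence-free fields} tangent to $\s^m$. They form the orthogonal complement of the fields above, so they are preserved by $J$. On them $\langle d\phi,dV\rangle=\Div V=0$, and hence $J=\Delta-m$. An eigenfield therefore has its components in a single $\cH_k$, and $\nu=\lambda_k-m$. For $k=0$ there is no non-zero tangent field. For $k=1$ the tangent fields are $V=Ax$ with $A$ skew-symmetric, and they are all divergence-free.
\end{itemize}
The degrees $j,k\geq2$ give $\nu\geq3$, and then $\nu(\nu+\kappa)>0$ by \eqref{eq:kappa}. The remaining contributions are
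$$
\begin{array}{l|c|c|c}
\text{fields}&\text{dimension}&\nu&\nu(\nu+\kappa)\\ \hline
\text{i) with } j=0&1&-m&-\frac13m(b_m-6m)\\[3pt]
\text{ii) with } j=1&m+1&2-m&-\frac13(m-2)(m-4)(2m-3)\\[3pt]
\text{i) with } j=1,\ \text{iii) with } k=1&(m+1)(m+2)/2&0&0
\end{array}
$$
In the last column, the first two entries are negative for $m\geq5$. For $m\leq4$ they are positive, except that the second vanishes for $m=2$ and $m=4$.
\end{proof}

\subsection{The small hyperspheres}

\begin{Theorem}\label{thm:small}
Each c-biharmonic hypersphere $\s^m(r)\subset\s^{m+1}$ with $r<1$ has index $1$. Its nullity is $(m+1)(m+2)/2$ for $m\leq3$ and $20$ for $m=4$.
\end{Theorem}

\begin{proof}
By \eqref{eq:level} and \eqref{eq:kappa}, we have $2mr^2=m+\kappa$ and $m\leq4$. So \eqref{eq:L} reads $L=\Delta(\Delta-m)$, and $\Lambda=0$. On $\cH_k$, the operator $L$ is multiplication by
$$
\mu_k=k(k+m-1)(k-1)(k+m),
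$$
which is zero for $k\leq1$ and positive for $k\geq2$. The variation fields are the maps $V=(W,-\frac rhf)$, where $W\colon\s^m\to\R^{m+1}$ is arbitrary and $f=\langle W,x\rangle$. With $\sigma=\langle dx,dW\rangle$, formula \eqref{eq:hessian} becomes
\begin{equation}\label{eq:Qsmall}
Q(V)=(LW,W)+\frac{r^2}{h^2}(Lf,f)-4r^2\|\sigma\|^2 .
\end{equation}

\smallskip\noindent
\textbf{The negative direction.} The unit normal $\eta=(hx,-r)$ satisfies $L\eta=0$, and its function $\sigma$ is the constant $mh$. By Lemma \ref{lem:Y}, the bilinear form of \eqref{eq:Qsmall} gives $Q(V,\eta)=-4m^2r^2h\,(f,1)$. Hence $Q(\eta)<0$, and the $Q$-orthogonal complement of $\eta$ is the hyperplane $Z=\{V\ |\ (f,1)=0\}$. We show that $Q\geq0$ on $Z$. It follows that the index is $1$ and that the kernel is $\{V\in Z\ |\ Q(V)=0\}$.

\smallskip\noindent
\textbf{The estimate on $Z$.} Let $V\in Z$, so that $f$ and $\sigma$ have mean zero. Let $\alpha$ run through orthonormal bases of the spaces $\cH_j$, $j\geq1$, and put $w_\alpha=(W,Y_\alpha)$ and $f_\alpha=(f,\alpha)$. By Lemma \ref{lem:Y} i), Bessel's inequality in each degree gives
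\begin{equation}\label{eq:bessel}
(LW,W)\geq\sum_\alpha C_jw_\alpha^2,\qquad
C_j=\frac{\mu_{j+1}}{\ell(\ell+j)}=\frac{(j+1)(\ell+1)\,j(\ell+2)}{\ell(\ell+j)} .
\end{equation}
Equality holds if and only if $W$ is an affine map plus a series in the fields $Y_\alpha$. We expand the other two terms of \eqref{eq:Qsmall} by Parseval's identity and Lemma \ref{lem:Y} ii), and obtain
$$
Q(V)\geq\sum_\alpha q_\alpha,\qquad
q_\alpha=C_jw_\alpha^2+\frac{r^2}{h^2}\mu_jf_\alpha^2-4r^2\left(w_\alpha+(j-1)f_\alpha\right)^2 .
$$
For $j=1$ we have $C_1=2(m+2)/m$ and $4r^2=2b_m/(3m)$, so
$$
q_\alpha=\tfrac43(4-m)w_\alpha^2\geq0 .
$$
For $j\geq2$ we use the inequality $r^2(a+b)^2\leq a^2+\frac{r^2}{h^2}b^2$, valid because $r^2+h^2=1$. It yields
$$
q_\alpha\geq(C_j-4)w_\alpha^2+\frac{r^2}{h^2}\left(\mu_j-4(j-1)^2\right)f_\alpha^2 .
$$
Both coefficients are positive. Indeed, $(j+1)(\ell+1)>2\ell$ and $j(\ell+2)\geq2(\ell+j)$ give $C_j>4$, while $\ell\geq2$ gives $\mu_j=j(j-1)\ell(\ell+1)>4(j-1)^2$. Thus $Q\geq0$ on $Z$.

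\smallskip\noindent
\textbf{The equality case.} For $V\in Z$, we have $Q(V)=0$ if and only if equality holds in \eqref{eq:bessel} and every $q_\alpha$ vanishes. This means that $f\in\cH_1$ and
$$
W=a+Ax+Y_\beta,
$$
where $a\in\R^{m+1}$, $A$ is a square matrix, $\beta\in\cH_1$, and $\beta=0$ unless $m=4$. For such a map $f=\langle a,x\rangle+\langle Ax,x\rangle-m\beta$, which lies in $\cH_1$ exactly when $A$ is skew-symmetric. The three summands of $W$ have degrees $0$, $1$ and $2$, so they are independent. The nullity is therefore $(m+1)+m(m+1)/2$ for $m\leq3$, and $5+10+5=20$ for $m=4$.
\end{proof}

\begin{Remark}
The fields $W=a+Ax$ come from the rotations of $\s^{m+1}$. For $\beta=\langle b,x\rangle$ we have $Y_\beta=(m+1)\nabla\beta-mb$. So, modulo rotations, the five additional null directions for $m=4$ are the conformal vector fields $\nabla\beta$ of the domain, as the conformal invariance of $E_2^c$ predicts.
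\end{Remark}

\end{document}
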